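# Planning in General-Sum Stochastic Games with Õ(ε⁻²) Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

Kearns, Mansour and Singh showed how to play an ε-equilibrium of a general-sum stochastic game of horizon T using Õ(ε^(−2T)) simulator calls per move, whatever the number of states. We reduce this to Õ(ε⁻²), for any fixed horizon, number of players and number of actions. The exponent 2 is optimal. Our planner observes the actions played and carries one weight per player from each stage to the next. We also prove that any planner that ignores past actions, as theirs does, needs Ω(ε^(−2T)) calls.

## 1. Model and results

### 1.1 The model

There are $k$ players, and player $i$ has $n_i$ actions. Put $A=\prod_i n_i$ and $\nu=\sum_i n_i$. The state space is any standard Borel space. A joint action $a$ at state $s$ gives a reward vector $r(s,a)\in[0,1]^k$ and a next state $s'\sim P(\cdot\mid s,a)$.

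Stages are indexed by the number of transitions remaining, $t=T,\dots,0$, where $T\ge1$. Put $H=T+1$. A player's payoff is her total reward.

A *planner* can evaluate $r$, but knows $P$ only through a simulator. One call returns an independent sample of $P(\cdot\mid s,a)$ for a chosen pair $(s,a)$. At each stage the planner publicly announces a mixed action for every player. The players then act simultaneously, and their actions are observed. A player *obeys* if she draws her action from her announced distribution, independently of the others.

A planner is an **ε-planner** if, in every game and from every start state, no player gains more than $\varepsilon$ in expectation by deviating while the others obey. The deviator may know the game and the whole past, including the planner's past coins and samples. This is the guarantee of Kearns, Mansour and Singh [1, Theorem 2], whose players also follow one common run of a randomized algorithm.

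### 1.2 Previous results

For two players with $n$ actions each, [1] gives an ε-planner that makes $(n^2m)^T$ calls per stage, where $m=\tilde O(T^5/\varepsilon^2)$. It adapts sparse sampling for Markov decision processes [2]. To my knowledge, $\tilde O(\varepsilon^{-2T})$ has remained the best bound for general-sum games in this model. Later results for such games depend on the number of states [3] or assume function approximation [4].

Better rates are known when the Bellman backup is Lipschitz, as it is for one player or for zero-sum games. Recursive versions of multilevel Monte Carlo [5] solve Bellman equations at polynomial cost [6]. They estimate Lipschitz nested expectations of fixed depth at cost $\varepsilon^{-2-\eta}$ for any $\eta>0$ (Syed and Wang [7]), and at cost $\tilde O(\varepsilon^{-2})$ (Şen, Hu and Kuhn [8]).

These results do not apply to the Nash backup of [1], which is discontinuous. An arbitrarily small change in one player's payoffs can change another player's equilibrium value by a constant.

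### 1.3 New results

**Theorem 1.** Let $\varepsilon\in(0,1]$ and $\lambda=\log_2(2kAH/\varepsilon)$. There is an ε-planner that makes at most

$$
\frac{k^5\lambda\,(CkA\lambda^3)^T}{\varepsilon^2}
$$

simulator calls per stage, where $C$ is an absolute constant. It also has the following properties.

1. Let all players behave arbitrarily until a stopping time and obey afterwards. No player gains more than $\varepsilon$ in expectation by deviating after that time.
2. It carries $O(k\log(kH/\varepsilon))$ bits from one stage to the next.
3. For fixed $n_1,\dots,n_k$, its number of real-arithmetic operations per stage is at most $O((H^2/\varepsilon)^{\nu+3k})$ times the bound on calls.

For two players with $n$ actions each, and with $n$ and $T$ fixed, the comparison is as follows.

| | Calls per stage | Operations per stage |
|---|---|---|
| Kearns–Mansour–Singh | $\tilde O(\varepsilon^{-2T})$ | $\tilde O(\varepsilon^{-2T})$ |
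| Theorem 1 | $\tilde O(\varepsilon^{-2})$ | $\tilde O(\varepsilon^{-2n-8})$ |

Neither new exponent depends on $T$. The exponent for calls improves for every $T\ge2$, and the exponent for operations improves when $T>n+4$.

Theorem 1 also applies to discounted games. Add the time to the state, absorb the discount into the rewards, and truncate at $T=O(\log(1/\varepsilon))$. For a fixed discount factor and fixed action sets, the number of calls falls from $\varepsilon^{-O(\log(1/\varepsilon))}$ to $\varepsilon^{-O(\log\log(1/\varepsilon))}$.

The algorithm of [1] has two features that ours lacks.

- It is **action-blind**: its announcements depend only on the states visited, its coins and its samples.
- It is **pathwise**: the gain from deviating is at most $\varepsilon$ conditionally on every history that ends with arrival at a state. Here a history includes the planner's past coins and samples. Property 1 gives this guarantee only in expectation.

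The next theorem shows that the rate of Theorem 1 is optimal, and that either feature forces an exponent that grows with $T$.

**Theorem 2.** Suppose an ε-planner always makes at most $N$ calls before its first announcement.

(a) If some player has $n\ge2$ actions and $\varepsilon\le1/16$, then $N\ge n^T/(512\varepsilon^2)$.

For two players with two actions each:

(b) If the planner is action-blind and $\varepsilon\le\frac18(4H+1)^{-T}$, then
$$N\ge\tfrac18\big(128(4H+1)^{2T}\big)^{-T}\,\varepsilon^{-2T}.$$

(c) If the planner is pathwise and $\varepsilon\le1/(32H^2)$, then $N\ge\frac18(64H^2\varepsilon)^{-T}$.

### 1.4 Method

The planner promises a continuation payoff vector after each joint action. It may violate incentives or break promises, but it pays a linear penalty for doing so. The dual of this penalized problem has a 1-Lipschitz Bellman operator (Section 2), so multilevel Monte Carlo applies (Section 3). The remaining difficulty is to keep a promise to accuracy $\varepsilon$ using only about $\varepsilon^{-2}$ samples. We do this by drawing the dual variable from a Gibbs distribution (Section 4).

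Several ingredients come from earlier work. Promised continuation values go back to Abreu, Pearce and Stacchetti [9], and are used for explicitly given stochastic games in [10, 11]. Multipliers serve as state variables in Marcet and Marimon [12]. Section 3 follows the scheme of [6–8]. The sampler uses the Poisson product estimator (see [13]). The conclusion of Lemma 5 is an expected variational inequality in the sense of [14].

## 2. A Lipschitz recursion for equilibria

In Sections 2–5 we divide rewards by $H$. Thus $r\in[0,1/H]^k$, and the target gain is $\varepsilon/H$. Set

$$
\tau=\frac{\varepsilon}{10kH^2},\qquad J=2\lceil 8/\tau^2\rceil,\qquad
\Theta=\{-1+2j/J:\ 0\le j\le J\}^k .
$$

The grid $\Theta$ contains $0$ and $\{-1,1\}^k$.

Let $\Sigma$ be the set of product distributions on joint actions whose marginal probabilities are multiples of $1/\lceil2\nu/\tau\rceil$. Every product distribution is within total variation distance $\tau/2$ of one in $\Sigma$. Rounding a Nash equilibrium therefore shows that every one-shot game with payoffs in $[0,1]$ has a $\tau$-Nash equilibrium in $\Sigma$.

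A **plan** is a pair $x=(\sigma,u)$. Here $\sigma\in\Sigma$, and $u$ assigns a promise $u_a\in[0,1]^k$ to each joint action $a$. At state $s$ the plan defines the one-shot game $q(a)=r(s,a)+u_a$. Its value and its incentive gap are

$$
v(s,x)=\mathbb E_{a\sim\sigma}\,q(a)\in[0,2]^k,\qquad
\operatorname{gap}(s,x)=\max_{i,b}\Big(\mathbb E_{a\sim\sigma}\,q_i(b,a_{-i})-v_i(s,x)\Big)\ge0 .
$$

A **table** is a real array $g=(g_a(\theta))$ indexed by joint actions $a$ and points $\theta\in\Theta$. Define

$$
\begin{aligned}
g_a^*(w)&=\max_{\theta\in\Theta}\big(\langle\theta,w\rangle-g_a(\theta)\big),\\
c(s,x;g)&=\operatorname{gap}(s,x)+\max_a g_a^*(u_a),\\
\Phi_sg(\theta)&=\max_x\big(\langle\theta,v(s,x)\rangle-c(s,x;g)\big)\qquad(\theta\in\mathbb R^k).
\end{aligned}
$$

One can read $g_a^*(w)$ as the price of promising $w$ after $a$, and $c$ as the cost of a plan.

For fixed $\sigma$, the last maximization is a linear program. We break ties lexicographically, so all choices below are measurable. The definitions give, for all $s$, $x$ and $\theta$,

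$$
|c(s,x;g)-c(s,x;g')|\le\|g-g'\|_\infty,\qquad
|\Phi_sg(\theta)-\Phi_sg'(\theta)|\le\|g-g'\|_\infty. \tag{1}
$$

The exact recursion starts from $h_{-1}=0$. For $0\le t\le T$ and $\theta\in\Theta$, put

$$
g_t(s)_a(\theta)=\mathbb E_{s'\sim P(\cdot\mid s,a)}\,h_{t-1}(s')(\theta),\qquad
h_t(s)(\theta)=\Phi_s\big(g_t(s)\big)(\theta).
$$

In particular $g_0=0$.

**Lemma 3.** For all $s$ and $t$, we have $h_t(s)(0)\ge-H\tau$ and $\|h_t(s)\|_\infty\le2k$.

*Proof.* Put $V_{-1}=0$. Given $V_{t-1}$, set $u_a=\mathbb E_{s'\sim P(\cdot\mid s,a)}V_{t-1}(s')$. Let $\sigma$ be the first $\tau$-Nash equilibrium in $\Sigma$ of the game $r(s,a)+u_a$, and set $V_t(s)=v(s,(\sigma,u))$. Inductively this game has payoffs in $[0,(t+1)/H]$, so the construction is valid.

We claim that $h_t(s)(\theta)\ge\langle\theta,V_t(s)\rangle-(t+1)\tau$. This holds for $t=-1$. If it holds for $t-1$, then $g_t(s)_a(\theta)\ge\langle\theta,u_a\rangle-t\tau$, so $g_t(s)_a^*(u_a)\le t\tau$. The plan $(\sigma,u)$ then costs at most $(t+1)\tau$, which proves the claim. Hence $h_t(s)(0)\ge-H\tau$ and $h_t(s)(\theta)\ge-k-H\tau\ge-2k$.

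For the upper bound, suppose $h_{t-1}(\cdot)(0)\le0$. Then $g_t(s)_a^*(w)\ge-g_t(s)_a(0)\ge0$, so all costs are nonnegative. Thus $h_t(s)(\theta)\le2\|\theta\|_1$, which also continues the induction. ∎

## 3. Estimating the recursion

Set

$$
p=\lceil\log_2(A|\Theta|)\rceil,\quad L=\lceil\log_2(16k/\tau)\rceil,\quad \rho=1+1/L,\quad
N_d=\lceil288\,pL\,(4\rho)^d\rceil\ \ (d\ge0).
$$

Note that $\sum_{d\ge0}\rho^{-d}=L+1\le2L$.

We define random estimates at every level $\ell$. For $\ell\ge1$, put

$$
\hat h_t^0(s)=0,\qquad \hat h_t^\ell(s)=\Phi_s\big(\hat g_t^\ell(s)\big),\qquad \hat g_0^\ell(s)=0 .
$$

For $t,\ell\ge1$, put

$$
\hat g_t^\ell(s)_a=\sum_{j=1}^{\ell+1}\frac1{N_{\ell+1-j}}\sum_{m=1}^{N_{\ell+1-j}}
\Big(\hat h_{t-1}^{j}(s_{a,j,m})-\hat h_{t-1}^{j-1}(s_{a,j,m})\Big).
$$

Each $s_{a,j,m}$ is a fresh sample of $P(\cdot\mid s,a)$, and every recursive call uses fresh randomness. The expectations telescope:

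$$
\mathbb E\,\hat g_t^\ell(s)_a(\theta)=\mathbb E\,\hat h_{t-1}^{\ell+1}(s')(\theta),\qquad s'\sim P(\cdot\mid s,a). \tag{2}
$$

Write $\|X\|_{L^p}=(\mathbb E|X|^p)^{1/p}$.

**Lemma 4.** For all $s$, $t$ and $\ell\ge1$,

$$
\big\|\,\|\hat g_t^\ell(s)-g_t(s)\|_\infty\big\|_{L^p}\le2k\,2^{-\ell}.
$$

Computing $\hat g_t^\ell(s)$ takes at most $K^t(4\rho^2)^\ell$ calls, where $K=2^{15}ApL^2$.

*Proof.* Both claims are trivial for $t=0$. Assume them for $t-1$ at all levels, and put $B=2k$.

*Error.* For every $j\ge0$, the sup-norm error of $\hat h^j_{t-1}$ has $L^p$ norm at most $B2^{-j}$. This follows from (1) when $j\ge1$, and from Lemma 3 when $j=0$. So by (2), each entry of $\hat g_t^\ell(s)$ has bias at most $B2^{-\ell-1}$. Also, each entry of a level-$j$ difference has $L^p$ norm at most $3B2^{-j}$.

For independent real random variables and $p\ge2$, symmetrization and the inequalities of Khintchine and Minkowski give

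$$
\Big\|\sum_i(X_i-\mathbb EX_i)\Big\|_{L^p}\le2\sqrt p\,\Big(\sum_i\|X_i\|_{L^p}^2\Big)^{1/2}.
$$

Since $\sum_d4^d/N_d\le1/(144p)$, each centered entry of $\hat g_t^\ell(s)$ has $L^p$ norm at most

$$
6B\sqrt p\;2^{-\ell-1}\Big(\sum_{d=0}^{\ell}\frac{4^d}{N_d}\Big)^{1/2}\le B2^{-\ell-2}.
$$

There are at most $2^p$ entries, so taking the maximum over them at most doubles this bound. Adding the bias gives $B2^{-\ell}$.

*Calls.* One level-$j$ difference uses at most $3K^{t-1}(4\rho^2)^j$ calls. The total is at most

$$
3AK^{t-1}\sum_{d=0}^{\ell}289\,pL\,(4\rho)^d(4\rho^2)^{\ell+1-d}
\le3\cdot289\cdot2\cdot16\;ApL^2K^{t-1}(4\rho^2)^\ell
\le K^t(4\rho^2)^\ell .\qquad∎
$$

By the choice of $L$, the error bound is at most $\tau/8$ at level $L$, and at most $\tau/16$ at level $L+1$.

## 4. Keeping a promise

Fix a state $s$, a stage $t\ge1$, a joint action $a$ and a promise $w\in[0,1]^k$.

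Suppose the planner enters the next stage with a weight vector $\theta$. It sees $s'\sim P(\cdot\mid s,a)$, computes a fresh table $\hat g=\hat g^{L+1}_{t-1}(s')$, and chooses the plan $x'$ attaining $\Phi_{s'}\hat g(\theta)$. For each fixed $\theta\in\mathbb R^k$, average over $s'$ and $\hat g$ to define

$$
F(\theta)=\mathbb E\,\Phi_{s'}\hat g(\theta)-\langle\theta,w\rangle,\qquad
D(\theta)=\mathbb E\,v(s',x')-w\in[-2,2]^k .
$$

Thus $D(\theta)$ is the amount by which the promise is missed. The plan that is optimal for $\theta$ is also available at any $\theta'$, so

$$
F(\theta')\ge F(\theta)+\langle D(\theta),\theta'-\theta\rangle\qquad(\theta,\theta'\in\mathbb R^k). \tag{3}
$$

In particular, $F$ is 2-Lipschitz in each coordinate.

The function $F$ need not be smooth, so an approximate minimizer of $F$ may miss the promise badly. We use instead the Gibbs distribution $\pi(\theta)\propto e^{-F(\theta)/\tau}$ on $\Theta$.

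**Lemma 5.** For every $z\in\{-1,1\}^k$, we have $\mathbb E_{\theta\sim\pi}\langle\theta-z,D(\theta)\rangle\le2k\tau$.

*Proof.* We show that each coordinate $i$ contributes at most $2\tau$. By reflection, assume $z_i=-1$. Fix the other coordinates, and let $\theta^j$ have $i$-th coordinate $-1+2j/J$, for $0\le j\le J+1$. Put

$$
\omega_j=e^{-F(\theta^j)/\tau},\qquad y_j=\big(F(\theta^{j+1})-F(\theta^j)\big)/\tau .
$$

By (3), $(\theta_i^j+1)D_i(\theta^j)\le\tau jy_j$ and $|y_j|\le4/(J\tau)\le1$. Since $y\le1-e^{-y}+y^2$ for $|y|\le1$,

$$
\sum_{j=0}^J jy_j\omega_j\le\sum_{j=0}^Jj(\omega_j-\omega_{j+1})+\frac{16}{J\tau^2}\sum_{j=0}^J\omega_j\le2\sum_{j=0}^J\omega_j .
$$

The last step uses $J\ge16/\tau^2$ and the identity $\sum_{j=0}^J j(\omega_j-\omega_{j+1})=\sum_{j=1}^J\omega_j-J\omega_{J+1}$. Now sum over the other coordinates and normalize. ∎

We cannot evaluate $F$ exactly. However, (2) provides an unbiased estimator:

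$$
\mathbb E\,\hat g_t^L(s)_a(\theta)=F(\theta)+\langle\theta,w\rangle\qquad(\theta\in\Theta). \tag{4}
$$

Its noise is smaller than the temperature $\tau$, which is enough for accurate rejection sampling. Write $[y]=\min(1,\max(0,y))$.

**Procedure Draw$(s,t,a,w)$.** Compute a pilot estimate $\bar g=\hat g^L_t(s)_a$. Then repeat the following steps.

1. Propose $\theta\in\Theta$ with probability proportional to $\exp\big((\langle\theta,w\rangle-\bar g(\theta))/\tau\big)$.
2. Draw $m\sim\mathrm{Poisson}(1)$. If the sum of all values of $m$ drawn so far exceeds $4p$, abort and return $0$.
3. Compute $m$ fresh copies $g^{(1)},\dots,g^{(m)}$ of $\hat g_t^L(s)_a$. Return $\theta$ with probability
$$\prod_{j=1}^m\Big[\frac12+\frac{\bar g(\theta)-g^{(j)}(\theta)}\tau\Big].$$

A round with $m=0$ always accepts. So Draw runs at most $4p+1$ rounds and computes at most $4p+1$ tables.

**Lemma 6.** The output of Draw is within total variation distance $\tau/8$ of $\pi$.

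*Proof.* Put $\beta=2^{-p}$, and first ignore the abort rule.

By Lemma 4 and Markov's inequality, $\|\bar g-g_t(s)_a\|_\infty\le\tau/4$ except with probability $\beta$. Fix such a pilot and a proposal $\theta$. For a fresh copy $g^{(1)}$, put

$$
Z=\tfrac12+\big(\bar g(\theta)-g^{(1)}(\theta)\big)/\tau,\qquad \Delta=\|g^{(1)}-g_t(s)_a\|_\infty .
$$

Then $|Z-[Z]|\le(\Delta/\tau-\frac14)_+\le\frac14(4\Delta/\tau)^p$. Lemma 4 therefore gives $|\mathbb EZ-\mathbb E([Z])|\le\beta/4$.

The acceptance probability is $\sum_m e^{-1}(\mathbb E([Z]))^m/m!=\exp(\mathbb E([Z])-1)$. By (4), its product with the proposal probability is proportional to $e^{-F(\theta)/\tau+\eta(\theta)}$, where $|\eta(\theta)|\le\beta/4$. So the output law is pointwise at least $e^{-\beta/2}\pi$, and is within distance $\beta/2$ of $\pi$.

It remains to bound the probability of an abort. Let $S$ be the sum of an i.i.d. Poisson(1) sequence before its first zero. Then

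$$
\mathbb E\,1.2^S=\frac{e^{-1}}{1-(e^{0.2}-e^{-1})}<3 .
$$

An abort requires $S>4p$, which has probability at most $3\cdot1.2^{-4p}\le3\beta$.

The total distance is at most $5\beta$. This is at most $\tau/8$, because $2^p\ge J\ge16/\tau^2\ge40/\tau$. ∎

**Lemma 7.** Let $\theta=\mathrm{Draw}(s,t,a,w)$. Generate $s'$ and $\hat g$ independently of $\theta$, and let $x'$ attain $\Phi_{s'}\hat g(\theta)$. Then

$$
\mathbb E\,c\big(s',x';g_{t-1}(s')\big)+\big\|\mathbb E\,v(s',x')-w\big\|_1\le g_t(s)_a^*(w)+4k\tau .
$$

*Proof.* By the choice of $x'$, we have $c(s',x';\hat g)=\langle\theta,v(s',x')\rangle-\Phi_{s'}\hat g(\theta)$. Hence

$$
\mathbb E\big(c(s',x';\hat g)\mid\theta\big)=\langle\theta,D(\theta)\rangle-F(\theta).
$$

By (1) and Lemma 4, replacing $\hat g$ with $g_{t-1}(s')$ changes the expected cost by at most $\tau/16$. For the same reason, for every $\theta\in\Theta$,

$$
-F(\theta)\le\langle\theta,w\rangle-g_t(s)_a(\theta)+\tau/16\le g_t(s)_a^*(w)+\tau/16 .
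$$

Choose $z\in\{-1,1\}^k$ with $\|\mathbb ED(\theta)\|_1=-\langle z,\mathbb ED(\theta)\rangle$. The left side of the lemma is then at most

$$
g_t(s)_a^*(w)+\tau/8+\mathbb E\langle\theta-z,D(\theta)\rangle .
$$

The last integrand lies in $[-4k,4k]$. By Lemmas 5 and 6, its expectation is at most $2k\tau+8k\cdot\tau/8=3k\tau$. ∎

## 5. Proof of Theorem 1

**The planner.** Set $\theta_T=0$. At stage $t$, in state $s_t$:

1. Compute a fresh table $\hat g=\hat g_t^{L+1}(s_t)$ and the plan $x_t=(\sigma_t,u_t)$ attaining $\Phi_{s_t}\hat g(\theta_t)$. Announce $\sigma_t$.
2. Observe the joint action $a_t$, and put $w_t=u_{t,a_t}$. If $t\ge1$, set $\theta_{t-1}=\mathrm{Draw}(s_t,t,a_t,w_t)$.

**Total violation.** Let the players behave in any way. Let $\mathcal F_t$ be the whole history through the announcement at stage $t$. Write

$$
v_t=v(s_t,x_t),\qquad \operatorname{gap}_t=\operatorname{gap}(s_t,x_t),\qquad c_t=c(s_t,x_t;g_t(s_t)),
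$$

with $v_{-1}=0$ and $c_{-1}=0$. The promise error at stage $t$ is

$$
e_t=\big\|\mathbb E(v_{t-1}\mid\mathcal F_t,a_t)-w_t\big\|_1 .
$$

Whichever action is played, $\operatorname{gap}_t+g_t(s_t)^*_{a_t}(w_t)\le c_t$. So for $t\ge1$, Lemma 7 gives

$$
\operatorname{gap}_t+e_t+\mathbb E(c_{t-1}\mid\mathcal F_t,a_t)\le c_t+4k\tau . \tag{5}
$$

For $t=0$, (5) holds without the last term. Indeed $g_0=0$, so the price of $w_0$ is $\|w_0\|_1=e_0$.

At the first stage $\theta_T=0$, so $x_T$ minimizes the estimated cost. By (1) and Lemmas 3 and 4,

$$
\mathbb Ec_T\le-h_T(s_T)(0)+\tau/8\le H\tau+\tau/8 .
$$

Summing (5) over the stages gives, **for every behavior of the players**,

$$
\mathbb E\sum_{t=0}^T(\operatorname{gap}_t+e_t)\le H\tau+\tau/8+4kT\tau\le5kH\tau . \tag{6}
$$

**Incentives.** Fix a player $i$, and put $\Gamma_t=r_i(s_t,a_t)+w_{t,i}-v_{t,i}$. By telescoping,

$$
\sum_t r_i(s_t,a_t)=v_{T,i}+\sum_t\Gamma_t+\sum_t(v_{t-1,i}-w_{t,i}). \tag{7}
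$$

Under any behavior, the expectation of the last sum is at most $\mathbb E\sum_te_t$ in absolute value. If everyone obeys at stage $t$, then $\mathbb E(\Gamma_t\mid\mathcal F_t)=0$. If everyone except possibly $i$ obeys, then $\mathbb E(\Gamma_t\mid\mathcal F_t)\le\operatorname{gap}_t$.

Compare two behaviors that agree before a stopping time. After that time, everyone obeys in the first behavior, and only $i$ may deviate in the second. In (7), the term $v_{T,i}$ and the terms $\Gamma_t$ before the stopping time have the same total expectation $W$ under both behaviors.

By (6), player $i$'s expected payoff is at least $W-5kH\tau$ under the first behavior, and at most $W+5kH\tau$ under the second. Her gain is at most $10kH\tau=\varepsilon/H$, which is $\varepsilon$ in the original units. This proves property 1. Stopping immediately gives the ε-planner guarantee.

**Calls.** A stage computes at most $4p+2$ tables, each of level at most $L+1$. We have $\rho^{2(L+1)}\le16$ and $4^{L+1}=O(k^4H^4/\varepsilon^2)$. By Lemma 4, the number of calls is

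$$
O\big(p\,k^4H^4\varepsilon^{-2}(2^{15}ApL^2)^T\big).
$$

Since $p=O(k\lambda)$, $L=O(\lambda)$ and $H^4\le16^T$, the stated bound follows.

**Memory.** Only the vector $\theta_{t-1}\in\Theta$ passes to the next stage. This proves property 2.

**Operations.** Each simulator call leads to at most two evaluations of $\Phi$ on all of $\Theta$. Each evaluation solves $|\Theta||\Sigma|$ linear programs, with $kA+2$ variables and $O(A|\Theta|)$ constraints. In fixed dimension, a linear program can be solved in a number of operations linear in its number of constraints [15].

For fixed action sets, the work per call is therefore $O(|\Sigma||\Theta|^2)=O(\tau^{-(\nu-k)-4k})$. This dominates the remaining work, counting exponentials and random draws as unit operations. Property 3 follows. ∎

## 6. Proof of Theorem 2

### 6.1 Part (a)

This is the standard hidden-arm argument. Only the player with $n$ actions affects the game. The state records her actions until she has chosen a sequence $x\in\{1,\dots,n\}^T$. The last transition then leads to a terminal state with reward 1 or 0. All other rewards are 0.

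In the null game, reward 1 has probability $1/2$ after every sequence. In game $x$, it has probability $1/2+4\varepsilon$ after the sequence $x$, and $1/2$ after the others.

In game $x$, the first obedient action must equal $x_1$ with probability at least $3/4$. In the null game this probability, averaged over $x$, is $1/n\le1/2$.

Let $N_x$ be the expected number of calls to the last transition of $x$ before the first announcement, in the null game. Then $\sum_xN_x\le N$. The Kullback–Leibler divergence of the null transcript from the transcript in game $x$ is

$$
-\tfrac12N_x\ln(1-64\varepsilon^2)\le64\varepsilon^2N_x .
$$

The inequalities of Pinsker and Jensen give $1/4\le(32\varepsilon^2N/n^T)^{1/2}$, which is (a).

### 6.2 The games for parts (b) and (c)

Fix $\xi\in(0,1/4]$ and an integer $M$. Take a tree of depth $T$ whose nodes have *types* in $\{0,1\}$. Every internal node has $M$ children of each type. The root may have either type.

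The two players take turns, by height, as the *mover*. The other player's action has no effect on rewards or transitions. Suppose the mover plays $a\in\{0,1\}$ at a node of type $b$.

- The other player receives reward $a$.
- At a leaf, the mover receives $\mathbf 1\{a=b\}$.
- At an internal node, the mover receives 0. The next node has type 1 with probability $\frac12+\xi$ if $a=b$, and with probability $\frac12-\xi$ otherwise. It is uniform among the children of its type.

The state space is $\{0,\dots,T\}\times[0,1]$. Every leaf of type $b$ is represented by the state $(0,b)$. An internal node of height $t$ is represented by $(t,y)$, where the labels $y$ are independent and uniform in $[0,1]$. Any other state $(t,y)$ with $t\ge1$ moves to $(t-1,0)$. A single reward function serves for all these games, so evaluating it reveals nothing about the labels.

Call $a\ne b$ a *mistake*. We use two facts.

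**(F1)** Suppose no mistakes are made from a node of type $b$ onward. Then the non-mover at that node has expected continuation payoff $b$ plus a constant that depends only on the height. This is because all later types are i.i.d. Bernoulli$(\frac12+\xi)$.

**(F2)** Suppose a continuation contains a mistake with probability $f$. Then its expected payoffs are within $Hf$ of the mistake-free ones. To see this, couple the two plays until the first mistake.

We now show that both kinds of planner must identify the type of the root.

**Action-blind planners.** Take $\xi=2(4H+1)^T\varepsilon$. Let $q_t$ be the probability of a mistake at stage $t$ under obedience. Consider the deviation in which the mover plays the correct action at stage $t$ and otherwise obeys. At $t=0$ it shows that $q_0\le\varepsilon$.

For $t\ge1$, condition on the history through the announcement at stage $t$. Let $\mu$ be the announced probability of a mistake. Given also that the next node has type $b$, let $Y_b$ be the mover's expected continuation payoff, and let $f_b$ be the probability of a later mistake. Because the planner is action-blind, $Y_b$ and $f_b$ do not depend on the actions at stage $t$.

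The deviation therefore gains $\mathbb E\big(2\xi\mu(Y_1-Y_0)\big)$. By (F1) and (F2), $Y_1-Y_0\ge1-H(f_0+f_1)$. Each type has conditional probability at least $1/4$, so $\mathbb E(f_0+f_1)\le4\sum_{j<t}q_j$. Since the gain is at most $\varepsilon$,

$$
q_t\le\frac{\varepsilon}{2\xi}+4H\sum_{j<t}q_j .
$$

By induction $q_t\le\frac{\varepsilon}{2\xi}(4H+1)^t$. Hence $q_T\le1/4$.

**Pathwise planners.** Take $\xi=H\sqrt{2\varepsilon}$. We show by induction on the height that, after every history, an obedient mover makes a mistake with probability at most $\varepsilon/\xi$. At a leaf this probability is at most $\varepsilon$.

At an internal node, fix any announcement and any joint action. By induction, a later mistake has probability at most $T\varepsilon/\xi$. By (F1) and (F2), the correct action beats the wrong one by at least $2\xi-2HT\varepsilon/\xi\ge\xi$. The pathwise guarantee then bounds the probability of a mistake by $\varepsilon/\xi$. At the root, this is at most $1/4$.

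In both cases, an action drawn from the first announcement equals the root's type with probability at least $3/4$. This holds for every $M$ and almost every labeling. We show below that it forces

$$
N\ge\tfrac18(32\xi^2)^{-T}. \tag{8}
$$

Substituting the two values of $\xi$ gives (b) and (c).

### 6.3 The cost of learning the root's type

Consider an auxiliary tree of depth $t$ in which every internal node has $N$ children marked 0 and $N$ children marked 1. Types are generated downward from the root, independently given the parent's type. A child marked $a$ has type 1 with probability $\frac12+\xi$ if $a$ is its parent's type, and with probability $\frac12-\xi$ otherwise.

An algorithm adaptively reads the types of leaves. Let $R$ be the number of leaves it reads. Let $P_b$ be the law of its transcript, including its coins, when the root has type $b$. Write $\operatorname{Hel}(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. We use the standard inequalities $\operatorname{Hel}\le\mathrm{KL}\le\chi^2$.

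The next lemma is in the spirit of composition bounds for gap majority in query complexity [16].

**Lemma 8.** For $b=0,1$, we have $\operatorname{Hel}(P_0,P_1)\le2(32\xi^2)^t\,\mathbb E_bR$.

*Proof.* We use induction on $t$. Both sides are averages over the algorithm's coins, so at each step it suffices to treat deterministic algorithms. For $t=0$, the left side is 2 if the single leaf is read, and 0 otherwise.

Let $t\ge1$ and fix $b$. For a child $c$ of the root, let $\mu_{c,b}$ be the law of the leaves below $c$ when the root has type $b$. The probability of a transcript $\omega$ is $\prod_c\mu_{c,b}(\omega_c)$, where $\omega_c$ is the partial assignment read below $c$. Hence

$$
\operatorname{Hel}(P_0,P_1)\le\mathrm{KL}(P_b\|P_{1-b})=\sum_c\mathbb E_b\ln\frac{\mu_{c,b}(\omega_c)}{\mu_{c,1-b}(\omega_c)}. \tag{9}
$$

Fix $c$. Define a randomized algorithm on the subtree of $c$ as follows. It generates all other leaves itself, from their law under root type $b$, and runs the given algorithm. Let $Q_0$ and $Q_1$ be its transcript laws when $c$ has type 0 and type 1. Let $R_c$ count its reads below $c$.

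The term for $c$ in (9) is the divergence of $\alpha Q_1+(1-\alpha)Q_0$ from $(1-\alpha)Q_1+\alpha Q_0$, where $\alpha=\frac12\pm\xi$. Bounding this divergence by $\chi^2$, and using $\xi\le1/4$, gives at most

$$
16\xi^2\sum\frac{(Q_1-Q_0)^2}{Q_1+Q_0}\le32\xi^2\operatorname{Hel}(Q_0,Q_1).
$$

The induction hypothesis bounds $\operatorname{Hel}(Q_0,Q_1)$ by $2(32\xi^2)^{t-1}$ times the mean of $R_c$ under either type of $c$. The mean $\mathbb E_bR_c$ is a convex combination of these two means. So the term for $c$ is at most $2(32\xi^2)^t\,\mathbb E_bR_c$. Summing over $c$ proves the lemma. ∎

**Proof of (8).** Run the planner, up to its first announcement, against the auxiliary tree of depth $T$. Answer its $j$-th call at a known node with mover action $a$ by the $j$-th child marked $a$. If that child is internal, give it a fresh uniform label. If it is a leaf, read its type. Treat every other state as lying outside the tree. This procedure reads at most $N$ leaves.

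This experiment can be coupled with the randomly labeled game of Section 6.2. They agree unless the planner guesses an unseen label or the simulator returns the same internal child twice. The first event has probability 0, and the second has probability at most $N^2/M$.

Letting $M\to\infty$, we obtain a leaf-reading algorithm that identifies either root type with probability at least $3/4$. By data processing, $\operatorname{Hel}(P_0,P_1)\ge2-\sqrt3>1/4$. Lemma 8 now gives (8). This completes the proof of Theorem 2. ∎

## 7. Open questions

For fixed horizon and action sets, the optimal number of calls is $\tilde\Theta(\varepsilon^{-2})$. For action-blind planners with two players and two actions each, it is $\tilde\Theta(\varepsilon^{-2T})$. Three questions remain.

- Can the factor $\lambda^{3T}$ be removed? This would give a polynomial number of calls for discounted games.
- Can the exponent of $1/\varepsilon$ in the operation count be made independent of the number of actions?
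- What rate is possible without public randomization during play? Our planner uses it, as does that of [1].
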